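\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ep}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf Nearly Unbiased Estimation of Small Area Prediction Error\\
without a Parametric Linking Model}\\[.2in]
{\small\sc Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

An estimator of the mean squared prediction error (MSPE) for one of $m$ small
areas should be nonnegative, stable, and second order unbiased, that is,
biased by $o(m^{-1})$. This article studies when these demands can be met if
the distribution of the small area parameters is unknown and the predictor is
arbitrary. For convex two level models with smooth marginal distributions, the
trade-off between bias and stability is shown to be governed by a two point
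bound. The bound is nearly attained by a resampling scheme with signed
weights, which refits the predictor once. For normal and Poisson means with an
unknown smooth regression function and an unknown random effect distribution,
the bias can be made smaller than any given power of $m$, conditionally on the
covariates and at an almost parametric level of variability. For a function
$h$ of a bounded normal mean, the best attainable bias is
$m^{-1/(\varrho-2)+o(1)}$ when $h$ is entire of order $\varrho>2$. Second order
unbiasedness is thus possible for $\varrho<3$ and impossible for $\varrho>3$.
Under the logistic link it is impossible for every bounded predictor.\\[.1in]
{\it Some key words:} Bias correction; Empirical Bayes; Entire function; Mean
squared prediction error; Sample amplification.

\section{\small\sc Introduction}

A model based small area estimate is published together with an estimate of its
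MSPE. The cost of fitting the model to $m$ areas is typically at least of order
$m^{-1}$, and since Prasad and Rao (1990) it has been standard to ask that the
bias of the MSPE estimator be $o(m^{-1})$. Lahiri, Maiti, Katzoff and Parsons
(2006) (hereafter referred to as LMKP) sought one procedure that would do this
for a general two level model and a general function of the small area
parameter, without ever returning a negative value. They found one for smooth
parametric models. Other parametric solutions are due to Jiang, Lahiri and Wan
(2002), Hall and Maiti (2006a), Jiang, Lahiri and Nguyen (2018) and Jiang and
Torabi (2020).

Of the two levels, the sampling distribution has some support from the survey
design. The linking model has none, and errors in it can affect the MSPE at
order one. Results that relax the linking model concern particular predictors
of linear form. Lahiri and Rao (1995) and Hall and Maiti (2006b) allow nonnormal
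effects, but treat the empirical best linear unbiased predictor under a correct
regression function. Liu, Ma and Jiang (2022) allow a wrong regression function
for the observed best predictor (OBP) of Jiang, Nguyen and Rao (2011), but
average over the covariates. In their review, Rao and Rao (2026, \S\S3.3--3.4)
list the estimation of the MSPE of the OBP given the covariates as an open
problem. They also note that the theory for random forest predictors is still
to be developed.

In this paper we take up the question of LMKP with an infinite dimensional
linking model, a fixed design and an arbitrary predictor. The answer is now
sometimes negative, so the aim is a characterization. Theorem 2 identifies the
smallest bias compatible with a given stability, up to a constant factor in the
bias and an arbitrarily small power of $m$ in the stability. Theorem 4 deduces
that bias of any order is attainable in nonparametric normal, Poisson and
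binomial models. In particular, it solves the problem for the OBP when the
unknown regression function is smooth. Theorem 5 finds the exact bias exponent
for every continuous function of a bounded normal mean.

The main tool is a way of validating a predictor on fresh areas when all the
areas have been used to fit it. It starts from the sample amplification method
of Axelrod et al.\ (2024), in which synthetic observations are hidden among real
ones. In regular parametric models, adding $n$ observations to $m$ costs at
least order $n/m$ in total variation, which is too much for the present purpose
even when $n=1$. Theorem 1 shows that a signed weight reduces the cost below any
power of $m$, with $n$ almost as large as $m$ and without identical
distributions.

Sections 2 and 3 introduce the models and the predictors. Section 4 describes
the estimator and Section 5 gives its general properties. Section 6 applies them
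to four models, and Section 7 contains a discussion. All proofs are in the
Appendix.

\section{\small\sc Two Level Models with an Unspecified Second Level}

Let the pairs $(\theta_i,y_i)$ be independent, with
\begin{equation}
y_i\mid\theta_i\sim F_{1i}(\cdot;\theta_i),\qquad
\theta_i\sim F_{2i}(\cdot;\delta),\qquad i=1,\ldots,m .
\end{equation}
Only $y=(y_1,\ldots,y_m)$ is observed. The index $\delta$ ranges over a set
$\Delta$ of any dimension, and the model may change with $m$. The area of
interest is labelled $1$, and the quantity to be predicted is
$\beta=h(\theta_1)$.

In the first two examples, area $i$ has a fixed covariate
$w_i\in[0,1]^{k_0}$. We assume that, for some $c>0$ and all large $m$, each cube
$Q\subset[0,1]^{k_0}$ of side at least $m^{-c}$ satisfies
\begin{equation}\label{design}
\#\{i:w_i\in Q\}\ge c\,m\,\mathrm{vol}(Q).
\end{equation}
This holds for almost every sequence drawn from a density bounded away from
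zero. Let $\Theta_1,\ldots,\Theta_m$ be iid random smooth functions on
$[0,1]^{k_0}$ with law $\delta$. Write $\|\Theta\|_{(j)}$ for the largest
supremum norm of the derivatives of orders $0,\ldots,j$. For given constants
$A_j$, let $\Delta$ consist of all laws with
\begin{equation}\label{link}
E_\delta\big\{\|\Theta_1\|_{(j)}^j+\exp(j\|\Theta_1\|_{(0)})\big\}\le A_j,
\qquad j=1,2,\ldots.
\end{equation}
An example is $\Theta_i(w)=\mu(w)+\tau(w)v_i$, where the smooth functions
$\mu,\tau$ and the sub-Gaussian law of $v_i$ are all unknown. That law need not
have a density.

\head{Model I: Normal.} Here $\theta_i=\Theta_i(w_i)$ and
$y_i\mid\theta_i\sim N\{\theta_i,s(w_i)\}$, where $s$ is a known, smooth and
positive function. The sampling variance may itself be one of the covariates.
We take $h(\theta)=\theta$, or $h(\theta)=e^\theta$ for data on the log scale.
The model of Fay and Herriot (1979) is a special case.

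\head{Model II: Poisson.} Here $\theta_i=\exp\Theta_i(w_i)$, the count $y_i$ is
Poisson with mean $\theta_i$, and $h(\theta)=\theta$.

\head{Model III: Binomial.} Here $y_i$ is binomial $(n_i,\theta_i)$, the
$\theta_i$ are iid with an arbitrary law on $[0,1]$, and $h(\theta)=\theta$. The
sample sizes satisfy $1\le n_i\le\bar n$ for a fixed $\bar n$, with equality for
at least a fixed positive fraction of the areas.

\head{Model IV: Normal, general $h$.} Here $y_i\mid\theta_i\sim N(\theta_i,s)$,
the $\theta_i$ are iid with an arbitrary law on $[-1,1]$, and $h$ is any
nonconstant continuous function on $[-1,1]$.

\section{\small\sc Best and Empirical Predictors}

A {\it rule} is a measurable function $\xi$ of $y_1$, and its risk is
$R(\xi,\delta)=E_\delta\{\xi(y_1)-\beta\}^2$. Any predictor can be written as
$\hat\beta=\hat\xi(y_1)$, where the rule $\hat\xi$ is obtained by holding
$y_2,\ldots,y_m$ fixed. By independence, its MSPE is
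\begin{equation}
M(\delta)=E_\delta(\hat\beta-\beta)^2=E_\delta R(\hat\xi,\delta)
=M_1(\delta)+M_2(\delta).
\end{equation}
Here $M_1(\delta)=E_\delta\,\mathrm{var}_\delta(\beta\mid y_1)$ is the risk of
the best predictor $E_\delta(\beta\mid y_1)$, and $M_2\ge0$ is the excess due to
estimation or misspecification. All expectations are conditional on the design.

We fix a class $\Xi$ of rules with $|\xi|\le m$ and, except where stated
otherwise, call $\hat\beta$ a {\it predictor} if it is measurable and
$\hat\xi\in\Xi$. No continuity, symmetry or consistency is required. Thus
$\hat\beta$ may involve model selection, nonparametric maximum likelihood or
regression trees. The upper bounds below are uniform over predictors, so
randomized algorithms are covered by conditioning on the random seed.

\section{\small\sc Mean Squared Prediction Error and its Estimation}

\subsection{\small\it Background}

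Small bias alone is not enough. For a normal mean and a smooth predictor, the
estimator of Stein (1981) has no bias at all, but for a single area its variance
does not vanish and it is often negative. We therefore call an estimator $T$
{\it $(\kappa,r)$-stable} if
\begin{equation}
\sup_\delta E_\delta\big[\{|T-R(\hat\xi,\delta)|-\kappa\}_+^2\big]\le m^{-2r},
\end{equation}
where $x_+=\max(x,0)$. Its root mean squared distance from the risk of the
fitted rule is then at most $\kappa+m^{-r}$. That risk is in turn close to the
MSPE for any good predictor, since $E|R(\hat\xi,\delta)-M|\le2M_2$.

Let $\TV(\delta,\delta')\in[0,1]$ be the total variation distance between the
laws of the whole sample $y$. The {\it two point bound} is
\begin{equation}
b_m(\kappa)=\sup\big\{|R(\xi,\delta)-R(\xi,\delta')|-\kappa\,\TV(\delta,\delta'):
\ \xi\in\Xi,\ \TV(\delta,\delta')\le\tfrac12\big\}.
\end{equation}
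For one linear functional in a convex model, bounds of this kind are known to be
sharp (Donoho and Liu, 1991; Low, 1995; Polyanskiy and Wu, 2019). The risk of a
fixed rule is such a functional. The MSPE of a predictor is not, since it
depends on the laws of all $m$ areas. The next construction reduces the second
problem to the first.

\subsection{\small\it Signed resampling}

Suppose that $y_i$ has density $p_i=p_{i,\delta}$ with respect to a probability
measure $\nu_i$. The areas are divided into $J$ small blocks. Each block $B$
supplies a crude but nearly unbiased estimate $K_{iB}(\cdot,y_B)$ of each
$p_i$; condition (C.2) below makes this precise. Given the data of $N'$ blocks,
let $\hat p_i$ be the average of their estimates, put $\ep=d^3/N'$ with $d$ as
in (\ref{tuning}), and define probability densities
\begin{equation}\label{pm}
p_i^+\propto(\hat p_i)_++2\ep,\qquad p_i^-\propto(\hat p_i-2\ep)_+ .
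\end{equation}
If the last function vanishes, set $p_i^-=1$.

For given $\eta,r>0$, let $\zeta=\min(\eta,1)/30$, fix an integer
$k>2(r+3)/\zeta$, and put
\begin{equation}\label{tuning}
d=m^\zeta,\qquad t=d^{-11},\qquad N=\lfloor m/d^{13}\rfloor,\qquad
n=\lfloor m/d^{18}\rfloor .
\end{equation}

\begin{description}
\item[Step 1.] Draw $a\in\{1,\ldots,k\}$ with probabilities
$\binom ka/(2^k-1)$. Withhold each block independently with probability $at$.
Split the first $(k+1)N$ withheld blocks into groups of size $N$, giving
estimates $\hat p_i^{(0)},\ldots,\hat p_i^{(k)}$. Form $p_i^+$ from
$\hat p_i^{(0)}$. If too few blocks were withheld, return $W=0$ with arbitrary
$y^*$ and $Z^*$.

\item[Step 2.] Draw $I_1,\ldots,I_n$ independently and uniformly from
$\{1,\ldots,m\}$. Let $i_1,\ldots,i_L$ be the list $I_1,\ldots,I_n$ followed by
$n$ copies of the labels in the first block. Draw $z_l\sim p^+_{i_l}$
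independently, and compute
\begin{equation}\label{W0}
u_l^{(v)}=\frac{\hat p^{(v)}_{i_l}(z_l)}{p^+_{i_l}(z_l)}
-\int\hat p^{(v)}_{i_l}d\nu_{i_l},\qquad
W_0=1+\sum_{j=1}^k\ \sum_{l_1<\cdots<l_j}u^{(1)}_{l_1}\cdots u^{(j)}_{l_j}.
\end{equation}

\item[Step 3.] Form $p_i^-$ from the $n$ simulated copies of the first block.
For each withheld area draw $y_i^*\sim p_i^-$ independently. For the other areas
put $y_i^*=y_i$.

\item[Step 4.] Let $\bar W_0$ be $W_0$ truncated to $[-d,d]$. Return $y^*$,
$Z^*=(I_l,z_l)_{l\le n}$ and $W=(-1)^{a-1}(2^k-1)\bar W_0$.
\end{description}

The weight $W_0$ estimates the likelihood ratio that turns the $z_l$ into fresh
observations. It is a truncated expansion with an independent estimate for each
factor, in the spirit of Robins et al.\ (2008). Step 2 also frees the law of
$p^-_i$ from any dependence on which blocks were withheld, and this is what
permits a fixed design. The sign in Step 4 extrapolates the proportion of
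synthetic areas to zero, as in Richardson extrapolation and the method of Cook
and Stefanski (1994). Yanagihara and Fujisawa (2012) use a related
extrapolation for parametric cross-validation.

\subsection{\small\it The nonnegative estimator}

Fix $\kappa\in(0,1]$, and put $b=b_m(\kappa)$ and $\sigma=5(\kappa+b)$. For a
rule $\xi$, choose a constant $c_\xi$ and functions $\psi_{i\xi}$ such that, for
all $\delta$,
\begin{equation}\label{dual}
|\psi_{i\xi}|\le\sigma,\qquad
\sum_iE_\delta\psi_{i\xi}^2(y_i)\le\sigma^2,\qquad
\Big|c_\xi+\sum_iE_\delta\psi_{i\xi}(y_i)-R(\xi,\delta)\Big|\le b .
\end{equation}
Lemma 2 shows that this convex problem has a solution. To make the choice
measurable, we fix solutions along a sequence dense in $\Xi\subset L^2(\nu_1)$.
For any $\xi$ we then use the first member whose risk is uniformly within
$\min(\kappa,m^{-r-1})$ of that of $\xi$.

Let $\hat\xi$ be the rule fitted to $y$, and compute $\hat p_i$ from all $J$
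blocks. For a validation sample $Z=(I_l,z_l)_{l\le n}$, define a plug-in
estimate and a validation estimate by
\begin{equation}
T_0(y)=c_{\hat\xi}+\sum_i\int\psi_{i\hat\xi}\,\hat p_i\,d\nu_i,\qquad
V(y,Z)=c_{\hat\xi}+\frac mn\sum_{l=1}^n\psi_{I_l\hat\xi}(z_l).
\end{equation}
Let $D(y,Z)$ be $V(y,Z)-T_0(y)$ truncated to $[-\sigma d^{19},\sigma d^{19}]$.
The bias corrected estimator and its nonnegative version are
\begin{equation}\label{est}
\tilde M=T_0(y)+W\,D(y^*,Z^*),\qquad \hat M=\tilde M_+ .
\end{equation}
The rule is fitted only to $y$ and to $y^*$.

\section{\small\sc Theoretical Properties}

\noindent{\bf Conditions}
\begin{itemize}
\item[(C.1)] For $\delta,\delta'\in\Delta$ and $\lambda\in[0,1]$, some element
$\lambda\delta+(1-\lambda)\delta'$ of $\Delta$ gives each $\theta_i$ the law
$\lambda F_{2i}(\cdot;\delta)+(1-\lambda)F_{2i}(\cdot;\delta')$. Also
$E_\delta\beta^2\le m^2$.

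\item[(C.2)] For every $\zeta,r'>0$ and all large $m$, with $d=m^\zeta$, there
are a partition of the areas into blocks of size at most $d$ and measurable
functions $|K_{iB}|\le d$ such that, for all $x,i,B$ and $\delta$,
\[
|E_\delta K_{iB}(x,y_B)-p_{i,\delta}(x)|\le m^{-r'},\qquad
E_\delta|K_{iB}(x,y_B)|\le d\,p_{i,\delta}(x)+m^{-r'} .
\]
\end{itemize}

Condition (C.1) is natural when the random effect distribution is unspecified.
Condition (C.2) asks that the marginal densities can be estimated by kernels of
high order. It involves neither $h$ nor the predictor, and it does not require
$\delta$ to be identifiable. Section 4.2 uses it with $r'=2k$.

The first result says that the resample behaves like the original sample
together with an independent validation sample. Let $Z=(I_l,z_l)_{l\le n}$
consist of iid pairs, independent of $y$, with $I_l$ uniform and
$z_l\mid I_l\sim p_{I_l,\delta}$.

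\head{Theorem 1:} {\it Let (C.2) hold and let $\eta,r>0$. For all large $m$, we
have $n\ge m^{1-\eta}$ and $|W|\le m^\eta$, and
\[
\sup_\delta\ \sup_{|f|\le1}\big|E_\delta\{Wf(y^*,Z^*)\}-E_\delta f(y,Z)\big|
\le m^{-r-3},
\]
where the inner supremum is over all measurable $f$.}

\medskip
The next result is the general characterization.

\head{Theorem 2:} {\it Let (C.1) and (C.2) hold and let $\eta,r>0$. For all
large $m$ and all $\kappa\in(0,1]$, the following hold with
$\kappa'=m^\eta\{\kappa+b_m(\kappa)\}$.
\begin{itemize}
\item[(i)] For every predictor, $\tilde M$ and $\hat M$ are
$(\kappa',r)$-stable, and
\[
|E_\delta\tilde M-M(\delta)|\le b_m(\kappa)+m^{-r}\quad\mbox{for all }\delta.
\]
The same bound holds for $\hat M$ at every $\delta$ with
$M_1(\delta)\ge\kappa'$.
\item[(ii)] Conversely, if $T_\xi$ is any $(\kappa/4,r)$-stable estimator for
the predictor $\xi(y_1)$, for each $\xi\in\Xi$, then
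\[
\sup_{\xi,\delta}|E_\delta T_\xi-R(\xi,\delta)|\ge\tfrac14b_m(\kappa)-m^{-r}.
\]
\end{itemize}}

Thus, in the relevant range $b_m(\kappa)\le\kappa$, an arbitrary predictor is
essentially no harder to assess than the hardest fixed rule.

To express this by exponents, let $\Delta_c=\{\delta:M_1(\delta)\ge c\}$. Call
$\gamma>0$ {\it attainable} for a sequence of predictors if there are estimators
$T\ge0$ such that, uniformly on $\Delta_c$ for each $c>0$,
\[
E_\delta\{T-R(\hat\xi,\delta)\}^2\to0,\qquad
E_\delta T-M(\delta)=O(m^{-\gamma}).
\]
Let $\gamma^*$ be the supremum of those $\gamma$ that are attainable for every
sequence of predictors, with $\gamma^*=0$ if there are none. Second order
unbiased estimation is available for all predictors if $\gamma^*>1$, and is not
if $\gamma^*<1$.

\head{Theorem 3:} {\it (i) Let (C.1) and (C.2) hold and let $\alpha\in(0,1]$.
Suppose that for each $a\in(0,\alpha)$, uniformly in $\xi\in\Xi$ and
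$\delta,\delta'$,
\begin{equation}\label{holder}
|R(\xi,\delta)-R(\xi,\delta')|\le
m^{o(1)}\max_i\|p_{i,\delta}-p_{i,\delta'}\|_1^a .
\end{equation}
Then $\gamma^*\ge\alpha/(2-2\alpha)$. If $\alpha=1$, then
$b_m(m^{-1/2+\eta})=O(m^{-r})$ for all $\eta,r>0$.

(ii) Let the areas be iid, let the model and $\Xi$ be free of $m$, let $h$ and
$\Xi$ be bounded, and let $M_1\not\equiv0$. Let $\alpha_H$ be the supremum of
those $a\in[0,1]$ for which
$|R(\xi,\delta)-R(\xi,\delta')|\le C_a\|p_\delta^{1/2}-p_{\delta'}^{1/2}\|_2^a$
for all $\xi,\delta,\delta'$. Then $\gamma^*\le\alpha_H/(2-2\alpha_H)$.}

\medskip
In the theory of Donoho and Liu (1991), the exponent $\alpha_H$ corresponds to
the estimation rate $m^{-\rho}$ with $\rho=\alpha_H/2$. When $\alpha=\alpha_H$,
Theorem 3 therefore reads $\gamma^*=\rho/(1-2\rho)$. The dividing line for
second order unbiasedness is the rate $m^{-1/3}$, rather than the rate
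$m^{-1/2}$ assumed in parametric work.

\section{\small\sc Results for Particular Models}

\subsection{\small\it Bias of any order}

\noindent{\bf Theorem 4:} {\it Consider Model I, Model II, or Model III with
$n_1<\bar n$. Let $\hat\beta$ be any measurable function of $y$ with
$\sup_\delta E_\delta|\hat\beta|^j\le m^{o(1)}$ for each $j$. For every
$\eta,r>0$ and all large $m$, there is a nonnegative,
$(m^{-1/2+\eta},r)$-stable estimator $\hat M$ such that
\[
|E_\delta\hat M-M(\delta)|\le m^{-r}\quad\mbox{whenever}\quad
M_1(\delta)\ge m^{-1/2+\eta}.
\]
In Model III with $n_1=\bar n$, there is a bounded rule whose MSPE is not
identifiable.}

\medskip
The moment condition is easy to check. In Model I, let $x_i$ consist of an
intercept and some coordinates of $w_i$. The OBP and the empirical best linear
unbiased predictor are convex combinations of $y_1$ and a weighted least squares
fit on the $x_i$. The ratios of the weights are bounded, whatever nonnegative
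variance component is used. By (\ref{design}),
$|\hat\beta|\le|y_1|+C(m^{-1}\sum y_i^2)^{1/2}$, even if the coordinates are
selected from the data. Theorem 4 thus gives a nonnegative, second order
unbiased estimator of the MSPE of the OBP given the covariates, when the
regression function is smooth but misspecified. The condition also holds
whenever $|\hat\beta|\le C\max_i|y_i|$, as for a random forest or a convex
combination of a forest and the direct estimator.

\subsection{\small\it Nonlinear functions of the mean}

In Model IV, let $\Xi$ consist of all rules bounded by a constant
$C_0\ge\max|h|$. If $h$ extends to an entire function, let $\varrho$ be its
order, that is, the infimum of those $a>0$ with $|h(z)|\le C_a\exp(|z|^a)$ for
all complex $z$. If there is no such extension or no such $a$, put
$\varrho=\infty$.

\head{Theorem 5:} {\it In Model IV,
\begin{equation}\label{order}
\gamma^*=\begin{cases}\infty,&\varrho\le2,\\
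1/(\varrho-2),&2<\varrho<\infty,\\ 0,&\varrho=\infty.\end{cases}
\end{equation}
Moreover, if $2<\varrho<\infty$, no $\gamma>1/(\varrho-2)$ is attainable for any
sequence of predictors. If $h(\theta)=(1+e^{-\theta})^{-1}$, no $\gamma>0$ is
attainable for any sequence of predictors. The impossibility statements hold for
all estimators with bounded second moments, nonnegative or not.}

\begin{center}
Table 1. {\it Bias exponents in Model IV.}\\[.05in]
\begin{tabular}{lccc}
$h(\theta)$&$\varrho$&$\gamma^*$&Second order unbiasedness\\[.03in]
Polynomial&0&$\infty$&Yes\\
$e^\theta$, $\sin^2\theta$&1&$\infty$&Yes\\
Normal distribution function&2&$\infty$&Yes\\
$\int_{-\infty}^\theta\exp(-x^4)\,dx$&4&$1/2$&No\\
Logistic distribution function&$\infty$&0&No\\
$\max(\theta,0)$&$\infty$&0&No
\end{tabular}
\end{center}

\section{\small\sc Discussion}

The parametric linking model is not needed for nonnegative, second order
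unbiased estimation of the MSPE of normal or Poisson means, or of
back-transformed normal means under the logarithm. For the logistic
transformation, some restriction on the random effect distribution is
indispensable, whichever predictor is used. Theorem 2 explains both facts
through one quantity, which does not depend on how the rule was fitted.

The results have several limitations. They are asymptotic, the tuning constants
in (\ref{tuning}) are chosen to keep the proofs short, and no claim is made
about numerical performance at the usual values of $m$. In particular, the
contrast between the probit and logistic links concerns rates only. The
coefficients in (\ref{dual}) depend on the class $\Delta$, and we have not
studied the cost of computing them. The bias bound for the nonnegative version
requires that $M_1$ not be too small. Finally, for given $\eta$ and $r$ the
proof of Theorem 4 uses only finitely many of the bounds (\ref{link}), but we
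have not found the least smoothness that suffices. The boundary case
$\varrho=3$ is also not decided by the exponent in (\ref{order}).

\begin{center}{\large\sc References}\end{center}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item {\sc Axelrod, B., Garg, S., Han, Y., Sharan, V. \& Valiant, G.} (2024). On
the statistical complexity of sample amplification. {\it Ann. Statist.}
{\bf 52}; arXiv:2201.04315.
\item {\sc Cai, T. T. \& Low, M. G.} (2011). Testing composite hypotheses,
Hermite polynomials and optimal estimation of a nonsmooth functional. {\it Ann.
Statist.} {\bf 39}, 1012--41.
\item {\sc Cook, J. R. \& Stefanski, L. A.} (1994). Simulation-extrapolation
estimation in parametric measurement error models. {\it J. Am. Statist. Assoc.}
{\bf 89}, 1314--28.
\item {\sc Donoho, D. L. \& Liu, R. C.} (1991). Geometrizing rates of
convergence, II. {\it Ann. Statist.} {\bf 19}, 633--67.
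\item {\sc Fan, K.} (1953). Minimax theorems. {\it Proc. Nat. Acad. Sci.}
{\bf 39}, 42--7.
\item {\sc Fay, R. E. \& Herriot, R. A.} (1979). Estimates of income for small
places: an application of James--Stein procedures to census data. {\it J. Am.
Statist. Assoc.} {\bf 74}, 269--77.
\item {\sc Hall, P. \& Maiti, T.} (2006a). On parametric bootstrap methods for
small area prediction. {\it J. R. Statist. Soc. B} {\bf 68}, 221--38.
\item {\sc Hall, P. \& Maiti, T.} (2006b). Nonparametric estimation of
mean-squared prediction error in nested-error regression models. {\it Ann.
Statist.} {\bf 34}, 1733--50.
\item {\sc Jiang, J., Lahiri, P. \& Nguyen, T.} (2018). A unified Monte-Carlo
jackknife for small area estimation after model selection. {\it Ann. Math. Sci.
Appl.} {\bf 3}, 405--38.
\item {\sc Jiang, J., Lahiri, P. \& Wan, S.-M.} (2002). A unified jackknife
theory for empirical best prediction with M-estimation. {\it Ann. Statist.}
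{\bf 30}, 1782--810.
\item {\sc Jiang, J., Nguyen, T. \& Rao, J. S.} (2011). Best predictive small
area estimation. {\it J. Am. Statist. Assoc.} {\bf 106}, 732--45.
\item {\sc Jiang, J. \& Torabi, M.} (2020). Sumca: simple, unified,
Monte-Carlo-assisted approach to second-order unbiased mean-squared prediction
error estimation. {\it J. R. Statist. Soc. B} {\bf 82}, 467--85.
\item {\sc Lahiri, P. \& Rao, J. N. K.} (1995). Robust estimation of mean
squared error of small area estimators. {\it J. Am. Statist. Assoc.} {\bf 90},
758--66.
\item {\sc Lahiri, S. N., Maiti, T., Katzoff, M. \& Parsons, V.} (2006).
Resampling based empirical prediction: an application to small area estimation.
arXiv:math/0604513.
\item {\sc Liu, X., Ma, H. \& Jiang, J.} (2022). That Prasad--Rao is robust:
estimation of mean squared prediction error of observed best predictor under
potential model misspecification. {\it Statist. Sinica} {\bf 32}, 2217--40.
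\item {\sc Low, M. G.} (1995). Bias-variance tradeoffs in functional estimation
problems. {\it Ann. Statist.} {\bf 23}, 824--35.
\item {\sc Polyanskiy, Y. \& Wu, Y.} (2019). Dualizing Le Cam's method for
functional estimation, with applications to estimating the unseens.
arXiv:1902.05616.
\item {\sc Prasad, N. G. N. \& Rao, J. N. K.} (1990). The estimation of the mean
squared error of small-area estimators. {\it J. Am. Statist. Assoc.} {\bf 85},
163--71.
\item {\sc Rao, J. N. K. \& Rao, J. S.} (2026). Inferential issues in
model-based small area estimation: some history and selective recent advances.
arXiv:2611.04281.
\item {\sc Robbins, H.} (1956). An empirical Bayes approach to statistics.
{\it Proc. 3rd Berkeley Symp.} {\bf 1}, 157--63.
\item {\sc Robins, J., Li, L., Tchetgen, E. \& van der Vaart, A.} (2008). Higher
order influence functions and minimax estimation of nonlinear functionals.
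{\it IMS Collections} {\bf 2}, 335--421.
\item {\sc Stein, C.} (1981). Estimation of the mean of a multivariate normal
distribution. {\it Ann. Statist.} {\bf 9}, 1135--51.
\item {\sc Stein, E. M.} (1957). Functions of exponential type. {\it Ann. Math.}
{\bf 65}, 582--92.
\item {\sc Yanagihara, H. \& Fujisawa, H.} (2012). Iterative bias correction of
the cross-validation criterion. {\it Scand. J. Statist.} {\bf 39}, 116--30.
\end{description}}

\begin{center}{\Large\sc Appendix: Proofs}\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Throughout, $m$ is large. Positive constants $c,C$ may depend on $\eta,r$ and
the fixed features of the model, but not on $m,\delta,\kappa$ or the predictor.
A quantity is {\it negligible} if it is $O(m^Ce^{-cd})$. Integrals involving
$p_i$ are with respect to $\nu_i$. Condition (C.2) gives $p_i\le d+1$ and
$J\ge m/d$. In particular, $R(\xi,\delta)$ is continuous in
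$\xi\in\Xi\subset L^2(\nu_1)$ uniformly in $\delta$, as was used in Section 4.3.

\head{Lemma 1:} {\it Let $\hat p$ estimate $p=p_i$ from $N'$ independent block
observations, where $d^4\le N'\le m$, and let $\ep=d^3/N'$. Let $\tilde p(x)$ be
the point nearest to $\hat p(x)$ subject to
\begin{equation}\label{band}
|\tilde p-p|\le(\ep p)^{1/2}+\ep .
\end{equation}
Then $E\|\hat p-\tilde p\|_1$ is negligible, and so is the expected $L^1$ change
in $p^\pm$ when $\tilde p$ replaces $\hat p$ in (\ref{pm}). After this
replacement, $p^-$ vanishes where $p$ does, and
\begin{equation}\label{minus}
\int(p^--p)^2/p\le C\ep .
\end{equation}
Further, for any $g$ with $|g-p|\le(\ep p)^{1/2}+\ep$, the function
$u=g/p^+-\int g$ satisfies
\begin{equation}\label{plus}
|u|\le C,\qquad\int up^+=0,\qquad\int u^2p^+\le C\ep .
\end{equation}}

\noindent{\bf Proof:} Fix $x$ and put $e=(\ep p)^{1/2}+\ep$. The bias of
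$\hat p(x)$ is at most $m^{-2k}\le e/2$, and $EK_{iB}^2\le d^2p+de$. Since both
$p$ and $e$ are at most $e^2/\ep$, Bernstein's inequality gives
\[
P(|\hat p-p|>e)\le2\exp\Big\{-\frac{N'e^2}{8(d^2p+2de)}\Big\}\le2\exp(-d/24).
\]
As $|\hat p-p|\le2d+1$, integration over $x$ proves the first claim.

Let $f^\pm$ be the unnormalized functions in (\ref{pm}), formed from $\tilde p$.
By (\ref{band}), $p/2-3\ep/2\le\tilde p\le3p/2+3\ep/2$. Hence
\[
f^+\ge(p+\ep)/2,\qquad 0\le f^-\le3p/2,\qquad
|f^\pm-p|\le(\ep p)^{1/2}+3\ep .
\]
Since $\nu_i$ is a probability measure, $|\int f^\pm-1|\le4\ep^{1/2}$. The
second claim follows, because normalizing two nonnegative functions $f,f'$ puts
them at $L^1$ distance at most $2\|f-f'\|_1/\int f$. Considering $p\ge\ep$ and
$p<\ep$ separately gives $|f^--p|\le4(\ep p)^{1/2}$, which implies
(\ref{minus}). Finally $|g|\le3f^+$, the function $u$ is $g/p^+$ centred under
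$p^+$, and $\int u^2p^+\le(\int f^+)\int(g-f^+)^2/f^+\le C\ep$.

\head{Proof of Theorem 1:} The bounds on $n$ and $W$ are immediate. The expected
number of withheld blocks is at least $m/d^{12}$, so Step 1 fails with
negligible probability.

Write $e_j$ for the $j$th elementary symmetric polynomial. If $X_1,X_2,\ldots$
are independent and centred, then the variables $e_j(X)$ are orthogonal and
\begin{equation}\label{sym}
E\,e_j(X)^2\le\Big(\sum_lEX_l^2\Big)^j\Big/j! .
\end{equation}

{\it The weighted draws are almost fresh.} Condition on $a$, the set of withheld
blocks and $I_1,\ldots,I_n$. Put $Q(z)=\prod_lp^+_{i_l}(z_l)$. We claim that
\begin{equation}\label{fresh}
\Big\|E(\bar W_0Q)-\prod_lp_{i_l}\Big\|_1\le Cd^{-k/2},
\end{equation}
where the expectation is over the withheld data with $z$ fixed.

The function $W_0Q$ is a sum of at most $(L+1)^k\le m^k$ products. In each
product at most $k$ factors have $L^1$ norm bounded by $2d$, and the others are
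probability densities. Also $\bar W_0Q=\max\{-dQ,\min(dQ,W_0Q)\}$. By Lemma 1,
replacing every $\hat p_i^{(v)}$ by $\tilde p_i^{(v)}$ therefore has a
negligible effect on (\ref{fresh}), and we make this replacement.

Here $L\le2m/d^{17}$ and $\ep\le2d^{16}/m$, so $L\ep\le4/d$. Given the data, the
vectors $(u_l^{(1)},\ldots,u_l^{(k)})$ are independent over $l$. By
(\ref{plus}) they are centred and bounded, and $\sum_lE(u_l^{(v)})^2\le C/d$.
It follows that $\sum_l(u_l^{(v)})^2$ has bounded moments of every order. Let
$S_j(l)$ be the inner sum in (\ref{W0}) restricted to $l_j\le l$, with $S_0=1$.
This is a martingale in $l$ with increments $S_{j-1}(l-1)u_l^{(j)}$. The
Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give, for $q\ge2$,
\[
\big\|\max_l|S_j(l)|\big\|_q\le C_q\big\|\max_l|S_{j-1}(l)|\big\|_{2q}
\Big\|\sum_l(u_l^{(j)})^2\Big\|_q^{1/2}.
\]
By induction on $j$, all moments of $W_0$ are bounded. Thus
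$E|W_0-\bar W_0|\le Cd^{-k}$, and the truncation may be removed.

Now average over groups $1,\ldots,k$, with group $0$ fixed. Each product in
(\ref{W0}) uses each group at most once, and
$\|E\tilde p_i^{(v)}-p_i\|_1\le2m^{-2k}$. Up to an $L^1$ error $Cm^{-k}$, the
average of $W_0Q$ is therefore $Q\sum_{j\le k}e_j(u)$, where
$u_l=p_{i_l}(z_l)/p^+_{i_l}(z_l)-1$. On the other hand,
$\prod_lp_{i_l}=Q\sum_{j\ge0}e_j(u)$. By (\ref{plus}) and (\ref{sym}), the
difference has $L^1$ norm at most $\{\sum_{j>k}(C/d)^j/j!\}^{1/2}$. This proves
(\ref{fresh}).

The retained data are independent of the withheld data, and Step 3 uses the
latter only through $z$. Hence, at a cost $Cd^{-k/2}$, we may drop $\bar W_0$
and suppose that the $z_l$ are independent draws from $p_{i_l}$. In this ideal
experiment $Z^*$ has the law of $Z$. Moreover, $Z^*$, the simulated copies of
the first block, the withholding pattern and $y$ are mutually independent.

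{\it The extrapolation removes the synthetic areas.} In the ideal experiment,
apply Lemma 1 to the $n$ copies, with $\ep\le2d^{21}/m$, and make the
replacement described there at negligible cost. Condition on these copies. For
each block let
\[
U_B=\prod_{i\in B}p_i^-(y_i)/p_i(y_i)-1 .
\]
These variables are independent and centred under the law of $y$. Since
$d\ep\to0$, (\ref{minus}) gives $EU_B^2\le(1+C\ep)^{|B|}-1\le C|B|\ep$. Hence
$t^2\sum_BEU_B^2\le Ct^2m\ep\le C/d$.

Given $a$, the density of $y^*$ relative to the law of $y$ is
\[
\Lambda_a=\prod_B(1+atU_B)=\sum_{j\ge0}(at)^je_j(U).
\]
The signed average over $a$ has coefficients $c_a=(-1)^{a-1}\binom ka$. The sum
$\sum_{a=1}^kc_aa^j$ equals one for $j=0$, vanishes for $1\le j<k$, and is
always at most $2^kk^j$ in absolute value. By (\ref{sym}),
\[
E\Big(\sum_ac_a\Lambda_a-1\Big)^2\le4^k\sum_{j\ge k}(Ck^2/d)^j/j!\le Cd^{-k}.
\]
The total error is $Cd^{-k/2}$, which is at most $m^{-r-3}$ by the choice of
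$k$.

\medskip
The next lemma adapts the minimax argument of Polyanskiy and Wu (2019) to the
total variation distance between product laws.

\head{Lemma 2:} {\it Under (C.1) and (C.2), the problem (\ref{dual}) has a
solution for each $\xi\in\Xi$.}

\noindent{\bf Proof:} Write $R(\delta)=R(\xi,\delta)$ and
$\langle g,\delta\rangle=\sum_i\int g_ip_{i,\delta}$. We first show that, for
any $\delta,\delta',\delta_0$, there is $g=(g_i)$ with $|g_i|\le1$,
$\langle g^2,\delta_0\rangle\le1$ and
\begin{equation}\label{three}
R(\delta)-R(\delta')\le2b+
\sigma\{\langle g,\delta\rangle-\langle g,\delta'\rangle\}.
\end{equation}
For $|x|\le1$ let
$\delta(x)=\frac12\delta_0+\frac{1+x}4\delta+\frac{1-x}4\delta'$. Its marginal
densities are $\bar p_i(1+xu_i)$, where $|u_i|\le1$,
$\bar p_iu_i=(p_{i,\delta}-p_{i,\delta'})/4$ and
$\bar p_i\ge p_{i,\delta_0}/2$.

Let $g_i$ be $u_i/\lambda$ truncated to $[-1,1]$, read as $\mathrm{sign}(u_i)$
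if $\lambda=0$. Choose the least $\lambda\ge0$ for which
$\sum_i\int g_i^2\bar p_i\le\frac12$. Then $\langle g^2,\delta_0\rangle\le1$. By
continuity, the sum equals $\frac12$ unless $\lambda=0$. Put
\[
H=\sum_i\int g_iu_i\bar p_i
=\tfrac14\{\langle g,\delta\rangle-\langle g,\delta'\rangle\}.
\]
Since $g_iu_i\ge\lambda g_i^2$, we have $\lambda\le2H$. Consequently
\[
\sum_i\int_{|u_i|\le\lambda}u_i^2\bar p_i\le\lambda H\le2H^2,\qquad
\sum_i\int_{|u_i|>\lambda}|u_i|\bar p_i\le H .
\]
The score of the path $\delta(x)$ is $\sum_iu_i/(1+xu_i)$ and has mean zero.
Split each term according to whether $|u_i|\le\lambda$, and centre the two sums.
Bounding the first in $L^2$ and the second in $L^1$ shows that the mean absolute
score is at most $\{2/(1-|x|)\}^{1/2}H+2H$. Integration gives
$\TV\{\delta(-\tau),\delta(\tau)\}\le5\tau H$ for $0<\tau\le1$.

Take $\tau=\min\{1,1/(10H)\}$. The definition of $b$ yields
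$\frac\tau2\{R(\delta)-R(\delta')\}\le b+5\kappa\tau H$. Thus
$R(\delta)-R(\delta')\le2b+20(b+\kappa)H$, which is (\ref{three}).

Now consider the functions
\[
g\mapsto R(\delta)-R(\delta')
-\sigma\{\langle g,\delta\rangle-\langle g,\delta'\rangle\}
+v\{\langle g^2,\delta_0\rangle-1\},
\]
indexed by $\delta,\delta',\delta_0$ and $v\ge0$. By (C.1) they form a convex
family. Each is convex and weakly lower semicontinuous on the weakly compact
convex set $\{|g_i|\le1\}\subset\bigoplus_iL^2(\nu_i)$, and each has minimum at
most $2b$. For such a family, the minimum of the supremum equals the supremum of
the minima (Fan, 1953). Hence a single $g$ makes all of them at most $2b$.
Letting $v\to\infty$ gives $\langle g^2,\delta_0\rangle\le1$ for all $\delta_0$.
Taking $v=0$ shows that $R(\delta)-\sigma\langle g,\delta\rangle$ stays in an
interval of length $2b$. Let $c_\xi$ be its midpoint and put
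$\psi_{i\xi}=\sigma g_i$.

\head{Lemma 3:} {\it Let two laws be at total variation distance
$x\le\frac12$, and let $\mu,\mu'$ be the corresponding values of a parameter.
Suppose that, under each law, an estimator $T$ has absolute bias at most $b_0$,
and the mean excess of its absolute error over $\kappa$ is at most $\ep_0$. Then
$|\mu-\mu'|\le4(b_0+\ep_0+\kappa x)$.}

\noindent{\bf Proof:} Let $\mu\le\mu'$. Truncating $T$ to
$[\mu-\kappa,\mu'+\kappa]$ changes each mean by at most $\ep_0$. Hence
$\mu'-\mu\le2b_0+2\ep_0+(\mu'-\mu+2\kappa)x$, and the result follows from
$x\le\frac12$.

\head{Proof of Theorem 2:} Part (ii) is immediate from Lemma 3. For (i), write
$\psi_i=\psi_{i\hat\xi}$ and $\ell(y)=c_{\hat\xi}+\sum_i\int\psi_ip_i$. By
construction,
\begin{equation}\label{ell}
|\ell-R(\hat\xi,\delta)|\le b+\min(\kappa,m^{-r-1}).
\end{equation}
Apply Lemma 1 to all $J$ blocks, so that $m\ep\le d^4$. By (\ref{dual}),
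(\ref{band}) and the Cauchy--Schwarz inequality,
\[
|T_0-\ell|\le\sigma(m\ep)^{1/2}+\sigma m\ep
+\sigma\sum_i\|\hat p_i-\tilde p_i\|_1 .
\]
This holds however $\hat\xi$ depends on the data. Thus
$|T_0-\ell|\le3\sigma d^4$ outside an event of negligible probability.

For the ideal validation sample, $E\{V(y,Z)\mid y\}=\ell$. Given $y$, the
summands of $V$ are independent, are bounded by $2\sigma d^{18}$, and have total
variance at most $2\sigma^2d^{18}$. By Bernstein's inequality,
$|V-\ell|\le\sigma d^{19}/2$ outside an event of negligible probability. Since
$|V-T_0|\le m^C$ always, the truncation in the definition of $D$ has a
negligible effect on its mean. So $ED(y,Z)-(E\ell-ET_0)$ is negligible.

Next, $R\le4m^2$ implies $\sigma\le25m^2$, so $|D|=o(m^3)$. Theorem 1 now gives
$E\tilde M=E\ell+o(m^{-r})$. Together with (\ref{ell}), this shows that
$|E\tilde M-M|\le b+o(m^{-r})$.

Outside an event of negligible probability,
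\[
|\tilde M-R(\hat\xi,\delta)|\le b+\kappa+3\sigma d^4+2^k\sigma d^{20}
\le\kappa',
\]
and the left side never exceeds $m^C$. Hence $\tilde M$ is stable. So is
$\hat M$, because $R\ge0$. Finally, if $M_1\ge\kappa'$, then
$R(\hat\xi,\delta)\ge\kappa'$, and therefore
$0\le\hat M-\tilde M\le\{|\tilde M-R(\hat\xi,\delta)|-\kappa'\}_+$. The last
variable has negligible mean.

\head{Proof of Theorem 3:} (i) Let $x=\TV(\delta,\delta')\le\frac12$ and
$g=\mathrm{sign}(p_{i,\delta}-p_{i,\delta'})$. The statistic $\int g\hat p_i$,
computed from all blocks, estimates $\int gp_i$ with bias at most $m^{-2k}$. By
Lemma 1, its error exceeds $2d^2m^{-1/2}$ by an amount with negligible mean.
Lemma 3 gives
\[
\|p_{i,\delta}-p_{i,\delta'}\|_1\le8d^2m^{-1/2}x+5m^{-2k}.
\]
Here $\zeta$ may be taken arbitrarily small and $k$ arbitrarily large. Hence
(\ref{holder}) implies
$|R(\xi,\delta)-R(\xi,\delta')|\le(m^{-1/2+\eta}x)^a+m^{-r}$ for any
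$a<\alpha$ and $\eta,r>0$. Since
$(Ax)^a-\kappa x\le(A/\kappa)^{a/(1-a)}$ for all $x\ge0$,
\begin{equation}\label{bbound}
b_m(\kappa)\le(m^{-1/2+\eta}/\kappa)^{a/(1-a)}+m^{-r}.
\end{equation}
For the first claim, use Theorem 2 with $\kappa=m^{-\eta}$ and a sufficiently
small exponent in $\kappa'$, and let $\eta\downarrow0$ and $a\uparrow\alpha$.
For the second, take $\kappa=m^{-1/2+2\eta}$ in (\ref{bbound}) and let
$a\uparrow1$.

(ii) Let $\omega(x)$ be the supremum of $|R(\xi,\delta)-R(\xi,\delta')|$ over
$\xi\in\Xi$ and pairs with $\|p_\delta^{1/2}-p_{\delta'}^{1/2}\|_2\le x$. Let
$\gamma$ be attainable for all sequences of predictors, and put
$x_m=m^{-1/2-\gamma}$. Choose $\xi_m,\delta_m,\delta_m'$ achieving at least
$\omega(x_m)/2$. Replace $\delta_m$ and $\delta_m'$ by their equal mixtures with
a fixed $\delta_0$ having $M_1(\delta_0)>0$. This halves the difference of the
risks and does not increase the Hellinger distance. As $M_1$ is concave, it also
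puts both points in a fixed $\Delta_c$.

The two laws of $y$ are within Hellinger distance $m^{1/2}x_m=m^{-\gamma}$. An
estimator with bounded second moments therefore has means that differ by
$O(m^{-\gamma})$. Applying this to the estimator for the predictor $\xi_m(y_1)$
gives $\omega(x_m)=O(m^{-\gamma})$. Since $\omega$ is monotone,
$\alpha_H\ge2\gamma/(1+2\gamma)$, as required.

\head{Lemma 4:} {\it Models I--IV satisfy (C.1) and (C.2).}

\noindent{\bf Proof:} Condition (C.1) is clear. In Model III, take $\nu_i$
uniform and use blocks of bounded size, each containing an area with sample size
$\bar n$. Let $K_{iB}(x,y_B)$ be $n_i+1$ times the hypergeometric probability of
$x$ successes in a subsample of size $n_i$ from that area. It is bounded,
nonnegative and unbiased. Model IV is a submodel of Model I for any design
satisfying (\ref{design}). It remains to treat Models I and II.

Let $f(x,w)$ be the marginal density of an observation with covariate $w$, with
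respect to Lebesgue or counting measure. By (\ref{link}), each derivative of $f$
is bounded uniformly in $\delta$, and $f(x,w)\le C_j(1+|x|)^{-j}$ for every $j$.
Here and below, $x$ is held fixed in the Poisson case. Let $\nu_i$ have density
$\pi(x)\propto(1+x^2)^{-1}$, so that $p_i=f(\cdot,w_i)/\pi$. Fix an integer
$\ell$ and a small $\zeta'>0$, and put $H=m^{\zeta'}$ and $\rho=H^{-3}$.

{\it Blocks and weights.} On a regular grid of $\ell^{k_0}$ points in a cube of
side $\rho$, interpolation by polynomials of degree less than $\ell$ in each
variable has bounded weights. By continuity and scaling, this remains true if
each node is moved by at most $c_\ell\rho$. Partition $[0,1]^{k_0}$ into equal
cubes with diameter between $c_\ell\rho/2$ and $c_\ell\rho$. By (\ref{design}),
each contains at least $J=\lfloor cm\rho^{k_0}\rfloor$ design points. Deal the
areas cyclically into $J$ blocks, one cube after another. Each block then meets
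every cube and has size $O(H^{3k_0})$. For each $i$ and $B$, we obtain weights
$(a_{ij})_{j\in B}$ that vanish unless $\|w_j-w_i\|\le C\rho$ and satisfy
$\sum_j|a_{ij}|\le C$. They also satisfy $\sum_ja_{ij}P(w_j)=P(w_i)$ for all
polynomials $P$ of degree less than $\ell$.

{\it Kernels.} In Model I let $\varphi_\rho(u)=\rho^{-1}\varphi(u/\rho)$, where
$\varphi$ is bounded, is supported on $[-1,1]$, has integral one, and has
vanishing moments of orders $1,\ldots,\ell-1$. In Model II let
$\varphi_\rho(u)=I(u=0)$. Define
\[
K_{iB}(x,y_B)=\frac{I(|x|\le H)}{\pi(x)}\sum_{j\in B}a_{ij}\varphi_\rho(x-y_j).
\]
Then $|K_{iB}|\le CH^5$. For $|x|\le H$, the bias is $O(H^2\rho^\ell)$ by
Taylor's theorem. For $|x|>H$, it is smaller than any power of $m$.

The event $\|\Theta\|_{(1)}+\exp\|\Theta\|_{(0)}\le H$ fails with probability
smaller than any power of $m$. On this event, and for $|x|\le H+1$, the log
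density of an observation given $\Theta$ has gradient $O(H^2)$ in $(x,w)$. Since
$H^2\rho\to0$, it follows that $f(x',w')\le2f(x,w)+O(m^{-j})$ for every $j$,
whenever $|x|\le H$ and $(x',w')$ is within $C\rho$ of $(x,w)$. Hence
$E|K_{iB}|\le Cp_i+O(m^{-j})$ for every $j$. Choosing first $\zeta'$ small and
then $\ell$ large proves (C.2).

\head{Proof of Theorem 4:} For each $j$, Markov's inequality gives
$E\{\hat\beta^4I(|\hat\beta|>m^{1/j})\}\le m^{-j+o(1)}$. Letting $j\to\infty$
slowly, we may truncate $\hat\beta$ at a level $m^{o(1)}$ while changing
$R(\hat\xi,\delta)$ by less than any power of $m$ in $L^2$. Let $\Xi$ consist of
the rules bounded by this level. By Lemma 4 and Theorems 2 and 3, applied with a
smaller $\eta$ and a larger $r$, it suffices to prove (\ref{holder}) for all
$a<1$.

Put $f=f(\cdot,w_1)$ and $s=s(w_1)$. The following identities, of the type in
Robbins (1956), are checked by conditioning on $\theta_1$. They refer to Model I
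with $h(\theta)=\theta$, Model I with $h(\theta)=e^\theta$, and Model II,
respectively:
\begin{align*}
R(\xi,\delta)&=\int\big[\{\xi(x)-x\}^2-s\big]f(x)\,dx-2s\int\xi(x)f'(x)\,dx,\\
R(\xi,\delta)&=\int\{\xi(x)^2+e^{2x-2s}\}f(x)\,dx
-2\int\xi(x)e^{x+s/2}f(x+s)\,dx,\\
R(\xi,\delta)&=\sum_x\{\xi(x)^2+x(x-1)\}f(x)-2\sum_x(x+1)\xi(x)f(x+1).
\end{align*}
Let $g$ be the difference of two such densities. Take $\Gamma(x)=e^{2|x|}$ in
Model I and $\Gamma(x)=1+x^2$ in Model II. By (\ref{link}), all moments of
$\Gamma(y_1)$ are bounded. H\"older's inequality gives
$\|\Gamma g\|_1\le C_j\|g\|_1^{1-1/j}$ for each $j$. In Model I we also have
$\|g^{(j)}\|_1\le C_j$, and the $L^1$ form of Kolmogorov's inequality
(E. M. Stein, 1957) states that
$\|g'\|_1\le C_j\|g\|_1^{1-1/j}\|g^{(j)}\|_1^{1/j}$. These bounds prove
(\ref{holder}) in Models I and II.

In Model III, the risk of $\xi$ given $\theta_1$ is a polynomial of degree at
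most $n_1+1$, with coefficients bounded by $m^{o(1)}$. The first $\bar n$
moments of $\theta_1$ are fixed linear functions of the marginal distribution of
an area with sample size $\bar n$. This proves (\ref{holder}) when $n_1<\bar n$.
When $n_1=\bar n$, the rule $I(y_1=\bar n)$ has a risk polynomial of degree
exactly $\bar n+1$. Perturbing the uniform density on $[0,1]$ by a small
multiple of the shifted Legendre polynomial of that degree changes the MSPE but
not the law of $y$.

\head{Proof of Theorem 5:} We use Hermite polynomials and moment matching, as in
Cai and Low (2011). Let $\phi_s$ be the $N(0,s)$ density, and write $G$ in place
of $\delta$. Then $R(\xi,G)=\int F\,dG$, where
\begin{equation}\label{F}
F=h^2-2ha_1+a_2,\qquad |a_1(z)|+|a_2(z)|\le C\exp\{|z|^2/(2s)\}.
\end{equation}
Here $a_1=\xi*\phi_s$ and $a_2=\xi^2*\phi_s$ are entire, and $C$ does not depend
on $\xi$.

{\it Attainability.} Let $\max(\varrho,2)<\varrho'<\infty$. By Cauchy's
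inequality on the circle of radius $j^{1/\varrho'}$, the $j$th Taylor
coefficient of $F$ is at most $C^jj^{-j/\varrho'}$ in absolute value. Let
$\mu_j=\int\theta^jd(G-G')$, and let $g$ be the difference of the two marginal
densities. Then $\mu_j=\int P_jg$, where $P_j(x)=E(x+\mathrm iX)^j$ with
$X\sim N(0,s)$. H\"older's inequality and the moments of the normal law give
\[
|\mu_j|\le(C_qj)^{j/2}\|g\|_1^{1-1/q},\qquad q>1 .
\]
Also $|\mu_j|\le2$. Take the geometric mean of these two bounds with weights $a$
and $1-a$, where $a<2/\varrho'$, and sum the Taylor series. The sum converges,
and we obtain $|R(\xi,G)-R(\xi,G')|\le C\|g\|_1^{a(1-1/q)}$. Thus
(\ref{holder}) holds with $\alpha=2/\max(\varrho,2)$. By Theorem 3(i),
$\gamma^*$ is at least the value in (\ref{order}).

{\it A necessary condition.} Let $G_0$ be the arcsine law on $[-1,1]$, and let
$\mathsf T_j$ be the Chebyshev polynomial of degree $j$. Put
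$[F]_j=\int F\,\mathsf T_j\,dG_0$. For $F$ analytic near $[-1,1]$, this is the
coefficient of $z^j$ in the Laurent expansion of $F\{(z+z^{-1})/2\}$ about the
unit circle.

For $j\ge1$ let $dG_j=(1+\mathsf T_j/2)\,dG_0$. As $h$ is not constant and
$G_j\ge G_0/2$, we have $M_1(G_j)\ge M_1(G_0)/2>0$. The moments $\mu_l$ of
$G_j-G_0$ vanish for $l<j$ and are bounded by one. By symmetry, the marginal
density under $G_0$ is at least $e^{-1/(2s)}\phi_s$. The Hermite expansion of
$\phi_s(x-\theta)/\phi_s(x)$ therefore bounds the $\chi^2$ divergence for one
observation by
\[
e^{1/(2s)}\sum_{l\ge j}\frac{\mu_l^2}{s^l\,l!}\le(C/j)^j .
\]

Suppose that, for some sequence of predictors, there are estimators with bounded
second moments and bias $O(m^{-\gamma})$ on each $\Delta_c$. Put
$\varrho_0=2+1/\gamma$ and $m=\lceil j^{j/(1+2\gamma)}\rceil$. For large $j$,
both $m^{-\gamma}$ and the square root of the $\chi^2$ divergence between the
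two laws of $y$ are at most $C^jj^{-j/\varrho_0}$. The means of the estimator
under $G_j$ and $G_0$ then differ by at most $C^jj^{-j/\varrho_0}$, and hence so
do $M(G_j)$ and $M(G_0)$. The same is true of the two means of the bounded
statistic $R(\hat\xi,G_j)$. Consequently
\begin{equation}\label{nec}
|[F_j]_j|=2\big|E_{G_0}\{R(\hat\xi,G_j)-R(\hat\xi,G_0)\}\big|
\le C^jj^{-j/\varrho_0},
\end{equation}
where $F_j$ is the function (\ref{F}) for $\hat\xi$, averaged under $G_0$ at
this sample size. The function $F_j$ again has the form (\ref{F}).

{\it The value of $\gamma^*$.} Apply (\ref{nec}) to the constant predictors $0$
and $C_0$, and subtract. This gives $|[h]_j|\le C^jj^{-j/\varrho_0}$. Since
$|\mathsf T_j(z)|\le(2|z|+1)^j$, the Chebyshev series of $h$ defines an entire
function of order at most $\varrho_0$. Thus $\varrho\le2+1/\gamma$, which
completes the proof of (\ref{order}).

{\it Any predictor, $2<\varrho<\infty$.} Let $\mathcal M(x)$ be the maximum of
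$|h\{(z+z^{-1})/2\}|$ on $|z|=x$, and fix $\varrho_1\in(2,\varrho)$. Along a
sequence $x\to\infty$, we have $\log\mathcal M(x)\ge x^{\varrho_1}$ and
$\log\mathcal M(2x)\le x^{\varrho+1}$. Now
$\mathcal M(x)^2\le2\sum_{j\ge0}|[h^2]_j|x^j$. By Cauchy's inequality on
$|z|=2x$, the terms with $j>x^{\varrho+2}$ contribute $o(1)$. Hence some
$j=j(x)$ satisfies
\[
|[h^2]_j|\,x^j\ge\mathcal M(x)^2/(3x^{\varrho+2}).
\]
As $[h^2]_j$ is bounded, this forces $j\log x\ge x^{\varrho_1}$ for large $x$.
By (\ref{F}) and Cauchy's inequality,
$|[F_j-h^2]_j|\,x^j\le C\mathcal M(x)\exp(Cx^2)$, which is of smaller order
because $\varrho_1>2$. Thus $|[F_j]_j|\ge x^{-j}$, and (\ref{nec}) gives
$j\le(Cx)^{\varrho_0}$. Therefore $\varrho_1\le\varrho_0$. Letting
$\varrho_1\uparrow\varrho$ gives $\gamma\le1/(\varrho-2)$.

{\it Any predictor, logistic $h$.} The poles of $h$ are the odd multiples of
$\mathrm i\pi$, each simple with residue one. Put $x_0=\pi+(\pi^2+1)^{1/2}$. In
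the annulus $1\le|z|\le2x_0$, the only singularities of $F_j\{(z+z^{-1})/2\}$
are double poles at $z=\pm\mathrm ix_0$. Both have leading coefficient
$A=4/(1+x_0^{-2})^2$, which comes from $h^2$ and does not involve the predictor.
By (\ref{F}), the coefficients of the simple pole terms and the values on
$|z|=2x_0$ are bounded uniformly in $j$. The residue theorem gives, for even
$j$,
\[
|[F_j]_j|=2A(j+1)x_0^{-j-2}+O(x_0^{-j}).
\]
This contradicts (\ref{nec}) for every $\gamma>0$.

\end{document}
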